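\documentclass[10pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\ehz}{c_{\rm EHZ}}

\begin{document}

\title[Optimizers with quaternionic symmetry are balls]{Non-smooth optimizers of Viterbo's inequality with quaternionic symmetry are symplectic balls}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a convex body in $\R^4$ invariant under the quaternion group attains equality in Viterbo's inequality if, and only if, its interior is symplectomorphic to a ball. No regularity is assumed. This was conjectured by Chaidez and Tanny. We also obtain a stability statement for nearly optimal bodies.
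\end{abstract}

\maketitle

\section{Introduction and main results}

Identify $\R^4$ with the algebra $\HH$ of quaternions, with imaginary units $I,J,K$. The standard Liouville form is $\lambda_0=\frac12\langle qI,dq\rangle$, and $\omega_0=d\lambda_0$. The \emph{quaternion group} $Q=\{\pm1,\pm I,\pm J,\pm K\}$ acts by right multiplication. A \emph{convex body} is a compact convex set $X\subset\HH$ with non-empty interior. Its Ekeland--Hofer--Zehnder capacity $\ehz(X)$ is Hausdorff continuous, is a symplectic invariant of the interior, and equals the least action of a closed characteristic when $\partial X$ is smooth~\cite{HZ}. We write $B(a)$ for the closed round ball of capacity $a$.

Viterbo~\cite{V} conjectured that convex bodies satisfy
\begin{equation}\label{viterbo}
\ehz(X)^2\leq 2\vol(X),
\end{equation}
with equality only for symplectic balls. Both assertions fail in general, by the example of Haim-Kislev and Ostrover~\cite{HKO}. Chaidez and Tanny~\cite{CT} proved~\eqref{viterbo} for $Q$-invariant bodies, and showed that the \emph{smooth} optimizers in this class are symplectic balls. Their \emph{General Optimizers Conjecture} asserts that the interior of every optimizer in this class is a symplectic ball. Our first result confirms it.

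\begin{theorem}\label{main1}
For a $Q$-invariant convex body $X$ the following are equivalent.
\begin{itemize}
\item[(i)] $\ehz(X)^2=2\vol(X)$.
\item[(ii)] For every $\epsilon\in(0,1)$ there is a symplectically embedded closed ball $U$ with $(1-\epsilon)X\subset U\subset X$.
\item[(iii)] The interior of $X$ is symplectomorphic to an open round ball.
\end{itemize}
\end{theorem}

A convex body whose interior is a symplectic ball is generalized Zoll in the sense of Matijevi\'c~\cite[Corollary~1.8]{Ma}. Hence, as observed in~\cite{CT}, the \emph{Zoll Optimizers Conjecture} of that paper follows too. Theorem~\ref{main1} applies to polytopes. For instance, the regular $24$-cell with vertices $Q\cup\{\frac12(\pm1\pm I\pm J\pm K)\}$ satisfies (i) by the computations of Chaidez and Hutchings~\cite{CH}, so its interior is a ball.

Limits of smooth bodies need not be smooth, so the theorem also gives new information about smooth bodies.

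\begin{corollary}\label{stability}
For every $\epsilon\in(0,1)$ there is $\delta>0$ with the following property. If $X$ is a $Q$-invariant convex body and $\ehz(X)^2\geq(2-\delta)\vol(X)$, then $(1-\epsilon)X\subset U\subset X$ for some symplectically embedded closed ball $U$.
\end{corollary}

In the smooth case the point is that the Reeb flow of an optimizer is Zoll, and Zoll star-shaped domains in $\R^4$ are balls~\cite[Proposition~4.3]{ABHS}. A general convex body carries no Reeb flow, since characteristics may branch, and its smooth approximations are usually not optimal. Familiar examples of non-smooth symplectic balls, such as those in~\cite{LMS,ORS}, come from torus actions, which are not available here.

The construction of~\cite{CT} associates to $X$ a reversible Finsler metric $F$ on $S^2$ that descends to $\R P^2$. It is Lipschitz, and its unit codisks are uniformly strongly convex. We call such metrics \emph{admissible}; see Definition~\ref{admissible}. Their unit disks may have flat sides. Denote by $F^*$ the dual norm, by $D=\{F^*\leq1\}\subset T^*S^2$ the codisk bundle, by $d$ the distance on $S^2$, and by
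\[
s(F)=\min_{z\in S^2}d(z,-z)
\]
the systole of $\R P^2$. Ivanov's version of Pu's inequality~\cite{I} says that the symplectic volume of $D$ is at least $4s(F)^2$. Our second result concerns its equality case.

\begin{theorem}\label{main2}
Let $F$ be admissible, with $\vol(D)\leq4s(F)^2$. For every $\epsilon>0$ the shell $\{|F^*-1|<\epsilon\}$ contains a smooth embedded hypersurface $\Sigma\simeq\R P^3$ that separates the zero section from infinity, and whose characteristics are the fibres of a smooth circle bundle.
\end{theorem}

The proof goes as follows. A shortest non-contractible loop lifts to an equator of $S^2$. Refining Ivanov's argument, we show that the distance functions from points of the equator are $C^1$ away from their extrema. Away from the equator they can be smoothed, and the smoothed family generates a hypersurface close to $\partial D$, in the manner of the enveloping functions of Burago and Ivanov~\cite{BI}. Near the equator we insert a thin band, across which we interpolate to a round model. The result has a global surface of section, a Birkhoff annulus, with trivial return map. Over the band it is far from $\partial D$. Pushing it back to $\partial D$ changes the return map by a Hamiltonian diffeomorphism of small Hofer norm, which we undo by a small perturbation elsewhere. The use of Hamiltonians generating return maps to compare domains with balls goes back to~\cite{ABHS,E}.

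\begin{remark}
Chaidez and Tanny proposed to deduce their conjecture from another one, stating that optimal Lipschitz metrics are uniform limits of smooth Zoll Finsler metrics. We neither use nor prove that statement: our $\Sigma$ need not be fibrewise convex.
\end{remark}

\section{Preliminaries}

We compute in a fixed finite atlas of $S^2$, which we also use to compare vectors and covectors at nearby points. The letters $C,c$ denote positive constants depending only on $F$.

\subsection{Admissible metrics}

\begin{definition}\label{admissible}
A locally Lipschitz function $F:TS^2\to\R$ is \emph{admissible} if it is invariant under the antipodal map, restricts to a symmetric norm on each fibre, and the fibres $D_z$ of $D$ satisfy, for some $c>0$,
\begin{equation}\label{strong}
p,p'\in D_z,\quad |q|\leq c|p-p'|^2\qquad\Rightarrow\qquad \tfrac12(p+p')+q\in D_z.
\end{equation}
\end{definition}

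For $v\neq0$ let $p_v\in D_z$ be the point with $p_v(v)=F(v)$. By~\eqref{strong} every $p\in D_z$ satisfies $(p-p_v)(v)\leq-c|v||p-p_v|^2$. Maximising $p(v+h)$ over $p$ gives
\begin{equation}\label{taylor}
F(v+h)\leq F(v)+p_v(h)+C|h|^2/|v|.
\end{equation}
Evaluating~\eqref{strong} on $v$, after rescaling $p$ and $p'$, gives for $0\leq b\leq3$
\begin{equation}\label{cap}
F(v),F^*(p),F^*(p')\leq1+b,\quad p(v),p'(v)\geq1-b\quad\Rightarrow\quad|p-p'|\leq C\sqrt b.
\end{equation}
The next lemma is a form of the usual semiconcavity of distance functions.

\begin{lemma}\label{variation}
Let $\rho=d(z_1,z_2)>0$ be small. There is a covector $q$ such that
\[
d(z_1+h_1,z_2+h_2)\leq\rho+q(h_2-h_1)+C(|h|^2/\rho+\rho|h|)
\]
whenever $|h|:=|h_1|+|h_2|\leq\rho$.
\end{lemma}

\begin{proof}
Let $\sigma:[0,\rho]\to S^2$ be a shortest path from $z_1$ to $z_2$ with $F(\dot\sigma)=1$ almost everywhere, and let $q$ be the average of $p_{\dot\sigma}$. Estimate the length of $\sigma(r)+h_1+\frac r\rho(h_2-h_1)$. Moving the base point costs at most $C\rho|h|$ since $F$ is Lipschitz. The change of velocity is controlled by~\eqref{taylor}.
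\end{proof}

\subsection{The quaternionic covering}

We recall the construction from~\cite{CT}; see also~\cite{HP}. View $S^2$ in the imaginary quaternions and identify $T^*S^2$ with $TS^2$. The map
\[
\Pi:\HH\setminus0\to T^*S^2\setminus0,\qquad \Pi(q)=\left(qJq^{-1},\tfrac14qK\bar q\right)
\]
is a double covering. It pulls the tautological form $\lambda$ back to $\lambda_0$; by equivariance it suffices to check this at $q=1$. It maps the plane $q(\R+\R J)$ to a cotangent fibre by the squaring map. Right multiplication by $I$ covers the cotangent lift of the antipodal map, and right multiplication by $J$ covers $p\mapsto-p$.

\begin{lemma}[cf.~\cite{CT}]\label{covering}
If $X$ is a $Q$-invariant convex body, then $\Pi(X\setminus0)$ together with the zero section is the codisk bundle $D$ of an admissible metric $F$. Moreover, $\vol(X)=2\vol(D)$ and $\ehz(X)\leq4s(F)$.
\end{lemma}

\begin{proof}
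A central planar section of $X$ is an intersection of rotated strips $\{|\operatorname{Re}\zeta|\leq a\}\subset\C$, with $a$ in a fixed compact subset of $(0,\infty)$. Squaring maps this strip onto $\{\phi\geq0\}$, where $\phi(p)=a^2-(\operatorname{Im}p)^2/4a^2-\operatorname{Re}p$. For $p,p'$ in a bounded part of $\{\phi\geq0\}$ we have $|\operatorname{Re}(p-p')|\leq\phi(p)+\phi(p')+C|\operatorname{Im}(p-p')|$, so
\[
\phi\Big(\frac{p+p'}2\Big)=\frac{\phi(p)+\phi(p')}2+\frac{(\operatorname{Im}(p-p'))^2}{16a^2}\geq c|p-p'|^2.
\]
This proves~\eqref{strong}. The function $F^*\circ\Pi$ is the square of the gauge of $X$, so $F^*$ and $F$ are locally Lipschitz. The symmetries of $F$ and the volume identity follow from the properties of $\Pi$.

If $\partial X$ is smooth and strongly convex, then $F$ is a smooth Finsler metric. The covering of the unit cotangent bundle of $\R P^2$ by $\partial X$ is cyclic of order four. Hence the fourth iterate of a shortest non-contractible geodesic lifts to a closed characteristic of action $4s(F)$. The general inequality follows by $Q$-invariant approximation, both sides being continuous.
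\end{proof}

\subsection{Unimodal functions}

A function $u$ on a cyclically ordered set is \emph{unimodal} if there are no cyclically ordered $x_1,x_2,x_3,x_4$ with
\[
\max\{u(x_1),u(x_3)\}<\min\{u(x_2),u(x_4)\}.
\]
This property passes to pointwise limits. Let $k_\tau$ be the heat kernel on $\R/2\Z$. By Sturm's theorem~\cite{P,An}, the number of zeros of a non-zero solution of the heat equation, counted with multiplicity, is at most the number of sign changes of its initial datum. Thus, if $u$ is continuous, unimodal and non-constant, then $(k_\tau*u)'$ has exactly two zeros, both simple.

Suppose that $\xi:\R/2\Z\to\R^2$ is continuous, and that every non-zero linear function of $\xi$ is unimodal and non-constant. It follows that the first two derivatives of $k_\tau*\xi$ are everywhere independent, and that its tangent turns exactly once. So $k_\tau*\xi$ is an embedded convex curve with non-zero curvature. This type of smoothing is due to P\'olya and Schoenberg~\cite{PS}.

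\subsection{Recognising balls}

\begin{theorem}[Gromov, McDuff; {\cite[Theorem~9.4.2]{MS}}]\label{GM}
Let $M$ be a connected symplectic $4$-manifold without symplectic spheres of self-intersection $-1$, whose only end, the complement of a compact set $M_0$, is identified with $\R^4\setminus B(a)$. Then there is a symplectomorphism $M\to\R^4$ that agrees with this identification outside any prescribed neighbourhood of $M_0$.
\end{theorem}

\begin{theorem}[McDuff~\cite{Mc}]\label{connected}
For $a<a'$ the space of symplectic embeddings of $B(a)$ into the interior of $B(a')$ is connected.
\end{theorem}

The following consequence of Theorem~\ref{GM} is a variant of~\cite[Proposition~4.3]{ABHS}.

\begin{lemma}\label{ball}
Let $U\subset\R^4$ be a smooth compact domain with $\partial U\simeq S^3$. If the characteristics of $\partial U$ are the fibres of a circle bundle, then $U$ is symplectomorphic to some $B(a)$.
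\end{lemma}

\begin{proof}
The bundle has base $S^2$ and Euler number $\pm1$, and $\omega_0|_{\partial U}$ is the pull-back of an area form, of total area $a$ say. By Moser's theorem and the classification of circle bundles, some diffeomorphism $\partial B(a)\to\partial U$ preserves the restrictions of $\omega_0$. It preserves the boundary orientations, since these are characterised by $\int\mu\wedge\omega_0>0$ for any primitive $\mu$ of the restriction of $\omega_0$. So it extends to a symplectomorphism of neighbourhoods that maps inside to inside. Use it to glue $U$ to $\R^4\setminus B(a')$, with $a'$ slightly less than $a$. The result has $H_2=0$, and Theorem~\ref{GM} applies.
\end{proof}

\section{Proof of Theorem~\ref{main1}}

Here we assume Theorem~\ref{main2}. If (i) holds, then Lemma~\ref{covering} gives
\[
4\vol(D)=2\vol(X)=\ehz(X)^2\leq16s(F)^2.
\]
Take $\Sigma$ from Theorem~\ref{main2}. Its radial projection to the unit cotangent bundle has degree $\pm1$, hence is onto on fundamental groups. So $\Pi^{-1}(\Sigma)$ is a $3$-sphere, again fibred by its characteristics. It lies in an arbitrarily thin shell about $\partial X$ and separates $0$ from infinity. By Lemma~\ref{ball} it bounds a symplectic ball, and a slight rescaling gives (ii).

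Assume (ii). We argue by exhaustion, as in~\cite{LMS}. By rescaling we find symplectic embeddings $\varphi_j:B(a_j)\to X$, whose images $U_j$ exhaust the interior of $X$ and satisfy $U_j\subset\operatorname{int}U_{j+1}$. The $a_j$ increase strictly and are bounded, by comparison of volumes. Theorem~\ref{connected} and isotopy extension show that $\varphi_{j+1}^{-1}\varphi_j$ is the restriction of a symplectomorphism of $B(a_{j+1})$. We may therefore arrange inductively that $\varphi_{j+1}$ extends $\varphi_j$. This proves (iii). Finally, (iii) implies (i) because capacity and volume are invariants of the interior. \qed

\begin{proof}[Proof of Corollary~\ref{stability}]
Otherwise there are counterexamples $X_n$ of volume $1$, for a fixed $\epsilon$, with $\ehz(X_n)^2\to2$. Since $Q$ acts irreducibly on $\R^4$, their John ellipsoids are round balls centred at $0$. Hence a subsequence converges to a $Q$-invariant convex body $X$, which satisfies (i). Take a ball $U$ with $(1-\epsilon/3)X\subset U\subset X$. Then $(1-\epsilon)X_n\subset(1-\epsilon/3)U\subset X_n$ for large $n$, a contradiction.
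\end{proof}

\section{Proof of Theorem~\ref{main2}}

Normalise $s(F)=1$. A shortest path between two antipodal points at distance $1$, followed by its antipodal image, is a unit speed loop $\gamma:\R/2\Z\to S^2$ with $\gamma(x+1)=-\gamma(x)$. Each arc of length $1$ joins antipodal points and is therefore minimising. Thus $d(\gamma(x),\gamma(\theta))=|\theta-x|$, where $|\cdot|$ is the distance to $0$ in $\R/2\Z$. In particular the image $E$ of $\gamma$ is a Lipschitz Jordan curve. Set
\[
f_x(z)=d(\gamma(x),z).
\]

\begin{proposition}\label{prop}
We have $f_x+f_{x+1}=1$. The differential $\xi(x,z)=d_zf_x\in\partial D_z$ exists and is continuous on $\{z\neq\pm\gamma(x)\}$. There is $\rho_0>0$ such that
\begin{equation}\label{chord}
\xi(x,z)(z-\gamma(x))\geq\tfrac12f_x(z)\qquad\text{if }0<f_x(z)\leq\rho_0.
\end{equation}
Moreover, given a compact set $Z\subset S^2\setminus E$ and $\nu>0$, there is a smooth function $S(x,z)=S_x(z)$ satisfying the following for $z\in Z$.
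\begin{itemize}
\item[(S1)] $S_{x+1}=1-S_x$, and $|S_x(z)-f_x(z)|+|d_zS_x-\xi(x,z)|\leq\nu$.
\item[(S2)] $x\mapsto d_zS_x$ is an embedded convex curve with non-zero curvature.
\item[(S3)] $|\partial_xS|<1$.
\item[(S4)] If $f_x(z)\leq\rho_0$, then $|\partial_xS+d_zS_x(v)|\leq C(f_x(z)+\nu)$, where $v$ is a weighted average of $\dot\gamma$ over $[x-\nu,x+\nu]$.
\end{itemize}
\end{proposition}

We postpone the proof and record two consequences. First, $\xi(\cdot,z)$ is onto $\partial D_z$ for $z\notin E$, since it is continuous and $\xi(x+1,z)=-\xi(x,z)$. Second, for $\theta-1<x'<x<\theta$ we have $f_{x'}\leq f_x+x-x'$, with equality at $\gamma(\theta)$. So
\[
p_0(\theta):=\xi(x,\gamma(\theta))
\]
does not depend on $x\in(\theta-1,\theta)$. It is continuous, and $p_0(\dot\gamma)=1$ almost everywhere.

\begin{proof}[Proof that Theorem~\ref{main2} follows from Proposition~\ref{prop}]
We choose small parameters $\delta,\ell,w,\kappa$, in this order. Constants $C,c,c_0,C_1$ do not depend on them. The symbol $o(1)$ denotes quantities that tend to $0$ uniformly as $w\to0$, with $\delta$ and $\ell$ fixed. Put $L=\sqrt w$ and $L'=L+3w$.

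\medskip\noindent\emph{Step 1: Estimates near the equator.}
Choose a smooth vector field $V$ on $S^2$ with $c\leq|V|\leq C$ and $|p_0(V)|\leq\delta$ along $E$, and let $\phi^y$ be its flow. Let $\gamma_w$ be a mollification of $\gamma$ at scale $w^2$. Then $F(\dot\gamma_w)\leq1+o(1)$ and $p_0(\dot\gamma_w)=1+o(1)$, so $\gamma_w$ is uniformly transverse to $V$. Therefore $(\theta,y)\mapsto\phi^y(\gamma_w(\theta))$ gives coordinates on an annulus whose width is independent of $w$, and $E\subset\{|y|<w\}$.

We call $\{|y|\leq L'\}$ the \emph{band}. There the frame $\partial_\theta,\partial_y$ and its dual are bounded by $C$, and we write covectors as $(p_\theta,p_y)$. The covector $p_0=p_0(\theta)$ equals $(1+o(1),O(\delta))$. By~\eqref{cap} with $v=\partial_\theta$,
\begin{equation}\label{horizontal}
F^*(p)\leq1+o(1),\quad\pm p_\theta\geq1-b\qquad\Rightarrow\qquad|p\mp p_0|\leq C\sqrt b+o(1).
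\end{equation}

Apply Proposition~\ref{prop} with $Z=S^2\setminus\{|y|<w\}$ and $\nu=w$. We describe the construction on the side $y>0$. On the other side, replace $y$ and $V$ by $-y$ and $-V$. For fixed $(\theta,y)$ with $w\leq y\leq3w$, regard
\[
\alpha=\partial_\theta S,\qquad\beta=\partial_yS,\qquad\eta_1=-\partial_xS
\]
as functions of $t=\theta-x\in\R/2\Z$. They change sign under $t\mapsto t+1$, and have the following properties.

\begin{itemize}
\item[(A)] $(\alpha,\beta)=p_0+o(1)$ for $\ell/2\leq t\leq1-\ell/2$.
\item[(B)] $\beta(0)\geq c$, and $|\alpha|\leq1-c_0$ for $|t|\leq t_0$, where $t_0\in(0,\ell/2)$ depends on $w$.
\item[(C)] There is $t_+\in(t_0,1-t_0)$ with $\alpha'>0$ on $(t_+-1,t_+)$. We have $\alpha\leq1-c_0$ on $[-1,0]$. Wherever $\alpha\geq1-6\delta$, we have $|\beta|\leq C\sqrt\delta$ and $\beta'<0$.
\item[(D)] There is $C_1\geq2$ such that, with $a=(\delta/2C_1)^2$ and for $|t|\leq4\ell$,
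\[
1\mp\alpha\leq C_1\sqrt{1\mp\eta_1}+\delta/2,
\]
and $(\alpha,\beta)=\pm p_0+o(1)$ implies $\pm\eta_1>1-a/4$.
\end{itemize}

Property (A) follows from continuity of $\xi$. At $t=0$ the chord from $\gamma(x)$ to $(\theta,y)$ is $yV+o(w)$. So~\eqref{chord} gives $\beta(0)\geq c$, and the rest of (B) follows from~\eqref{horizontal} and continuity.

By (S2), each of $\alpha$ and $\beta$ has exactly two critical points. As $\alpha(\frac12)=1+o(1)$, property (B) places the maximum $t_+$ of $\alpha$ in $(t_0,1-t_0)$ and bounds $\alpha$ on $[-1,0]$. The set $\{|\beta|<\beta(0)\}$ consists of two arcs without critical points. One lies in $(0,1)$, and $\beta$ decreases on it. By~\eqref{horizontal} it contains $\{\alpha\geq1-6\delta\}$. This proves (C).

For $|t|\leq4\ell$ the vector $v$ of (S4) satisfies $F(v)\leq1+b$, $p_0(v)\geq1-b$ and $|\eta_1-d_zS_x(v)|\leq b$, where $b$ is as small as we wish once $\ell$ and $w$ are small. This gives the second part of (D). By~\eqref{cap} it also gives $|d_zS_x\mp p_0|\leq C\sqrt{1\mp\eta_1+b}$, which implies the first part.

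\medskip\noindent\emph{Step 2: Interpolation with a round model.}
Consider
\[
g(t,m)=\pi^{-1}\arccos(\cos\pi t\,\cos\pi m).
\]
Then $g(\theta-x,\kappa y)$ is the distance from $(x,0)$ in the round metric $\cos^2(\pi\kappa y)d\theta^2+\kappa^2dy^2$, whose geodesics have length $2$. For small $m>0$ we have $\partial_t^2g>0$ on $|t|<\frac12$, $\partial_t\partial_mg<0$ on $0<t<1$, and $\partial_tg\leq0$ on $[-1,0]$. Set $\eta_0=\partial_tg(t,\kappa y)\in(-1,1)$. By (S3) we can take $\kappa\leq w$ so small that
\begin{equation}\label{kappa}
\eta_0>\max\{1-w,\sup\eta_1\}\qquad\text{for }t_0\leq t\leq1-t_0,\quad 0<y\leq L'.
\end{equation}
Choose smooth functions $u(y)$ and $n(y)$ such that:
\begin{itemize}
\item $u=0$ for $y\leq L/4$, $u=1$ precisely for $y\geq L+w$, and $0\leq u'\leq2/L$;
\item $n=w$ for $y\leq L$, $0<n'\leq2$ for $y>L$, and $n=y-L$ for $y\geq L+2w$.
\end{itemize}
For $0<y\leq L'$ define
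\[
G_x(\theta,y)=(1-u)\,g(\theta-x,\kappa y)+u\,S_x(\theta,n(y)).
\]
Extend $G_x$ by $S_x\circ\phi^{-L}$ to the rest of the open disk $\Omega$ on the positive side of $\{y=0\}$. Put $\eta=-\partial_xG$. For $y\geq L+2w$, and beyond the band, $x\mapsto d_zG_x$ is a convex curve about the origin, with non-zero curvature, at Hausdorff distance $o(1)$ from $\partial D_z$. On the band $G=|t|+O(w)$, and with $d_zG_x=(p_\theta,p_y)$ we have
\begin{equation}\label{formulas}
\begin{gathered}
p_\theta=(1-u)\eta_0+u\alpha,\qquad\eta=(1-u)\eta_0+u\eta_1,\\
p_y=(1-u)\kappa\,\partial_mg+u'(S-g)+un'\beta.
\end{gathered}
\end{equation}
Here $S,\alpha,\beta,\eta_1$ are evaluated at height $n(y)\in[w,3w]$.

Let $R\subset(0,1)$ be the closed arc between $\frac12$ and $t_+$, and let $T\ni0$ be the open arc between $R-1$ and $R$. The circle is the disjoint union of $T,R,T+1,R+1$. On $T$ both $\eta_0$ and $\alpha$ have positive derivative. On $R$ both equal $1+o(1)$, by~\eqref{kappa} and because $\alpha\geq\alpha(\frac12)$ there. Thus
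\begin{equation}\label{top}
\partial_tp_\theta>0\ \text{ on }T,\qquad p_\theta=1+o(1)\ \text{ on }R.
\end{equation}
So $A=\{p_\theta\geq1-3\delta\}$ is an arc containing $R$, and $A\subset(0,1)$ by (C). We claim that
\begin{equation}\label{side}
\partial_tp_y<0\quad\text{and}\quad|p_y|\leq C\sqrt\delta\qquad\text{on }A.
\end{equation}

Consider the three terms of $p_y$ in~\eqref{formulas}. The first is $O(\kappa)$, and has negative derivative when $u<1$. The second is $O(w/L)$, with derivative $u'(\eta_1-\eta_0)$. This is non-positive on $[t_0,1-t_0]$ by~\eqref{kappa}. At the other points of $A$ we have $|\alpha|\leq1-c_0$. This forces $\eta_0\geq1-3\delta$, while $|\eta_1|<1-3\delta$ by (D), so the derivative is again non-positive. The third term is present only for $y>L$. Then $u\geq\frac12$, so $\alpha\geq1-6\delta$ on $A$. By (C) this term is $O(\sqrt\delta)$ and has negative derivative. Since $u<1$ or $y>L$ always holds, \eqref{side} follows.

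Hence all the curves $x\mapsto d_zG_x$ are immersed. Over $0<|y|\leq L/4$ they form the unit cotangent bundle of the round metric. The two sides therefore close up to a compact immersed hypersurface $\Sigma_0$ in $T^*S^2$. It is a circle bundle over $S^2$ and is invariant under $p\mapsto-p$.

\medskip\noindent\emph{Step 3: The characteristics of $\Sigma_0$.}
In the coordinates $(x,z)\in\R/2\Z\times\Omega$ on $\Sigma_0$,
\begin{equation}\label{form}
\lambda=dG+\eta\,dx,\qquad d\lambda=d\eta\wedge dx.
\end{equation}
We have $|\eta|<1$ and $d_z\eta=-\partial_xd_zG\neq0$. So the characteristics are the level curves of the functions $\eta(x,\cdot)$ on $\Omega$. These functions have no critical points, hence no closed level curves. Near $\partial\Omega$ they agree with those of the round model, so each level set has exactly two ends. It is therefore a single arc, which leaves $\{y=0\}$ at $\theta=x$ and returns at $\theta=x+1$, with $p_\theta=\eta$ at both ends.

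The same holds on the other side. The two remaining characteristics lie over $\{y=0\}$, and near them $\Sigma_0$ is the round model. Thus all characteristics are closed with trivial holonomy, so they form a circle bundle. We orient them as in the round model.

Next we find flow boxes. By (D), \eqref{formulas} and concavity of the square root, $1\mp p_\theta\leq C_1\sqrt{1\mp\eta}+\delta/2$ for $|t|\leq4\ell$. Together with (A) and~\eqref{kappa}, this shows that on the band
\begin{equation}\label{label}
t\in T,\quad|p_\theta|\leq1-\delta\qquad\Rightarrow\qquad|t|<\ell/2,\quad|\eta|\leq1-a.
\end{equation}
In the other direction,
\begin{equation}\label{upward}
|t|\leq4\ell,\quad|\eta|<1-a/2\qquad\Rightarrow\qquad t\in T,\quad|t|<\ell/2.
\end{equation}
Indeed, otherwise $t\in R\cup(R+1)$ or $|t|\geq\ell/2$. In both cases $(\alpha,\beta)=\pm p_0+o(1)$ and $\eta_0=\pm1+o(1)$, with the same sign, and (D) gives a contradiction. Note also that $\partial_\theta\eta=\partial_tp_\theta>0$ when $t\in T$. At such points $y$ has positive derivative along the characteristic.

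Let $\mathcal A=\R/2\Z\times(-1+\frac a2,1-\frac a2)$, and follow the characteristic with label $(x,\eta)\in\mathcal A$ from $y=0$. By~\eqref{upward} it rises monotonically to $y=L'$, where $G<\ell$. Beyond the band $G$ increases strictly along it, by~\eqref{form} and convexity of the fibres. By~\eqref{upward} it cannot re-enter the band while $G\leq3\ell$. As it does re-enter eventually, it first crosses the whole range $\ell\leq G\leq2\ell$. Using the symmetry $p\mapsto-p$ for the part $y<0$, we obtain two consecutive flow boxes in $\Sigma_0$:
\begin{itemize}
\item a \emph{crossing box} $\mathcal A\times(-L',L')$ over the band, with time coordinate $y$;
\item a \emph{correction box} $\mathcal A\times(\ell,2\ell)$ away from the band, with time coordinate $G$.
\end{itemize}
There is a second such pair for the downward crossing, and the four boxes are disjoint. By~\eqref{label} and~\eqref{upward}, a point over $\{0<y<L'\}$ with $t\in T$ and $|p_\theta|\leq1-\delta$ can be followed backwards, monotonically in $y$, to $\{y=0\}$. By symmetry, every point over $\{|y|<L'\}$ with $|p_\theta|\leq1-\delta$ lies in a crossing box and has $|\eta|\leq1-a$.

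\medskip\noindent\emph{Step 4: Pushing $\Sigma_0$ towards $\partial D$.}
By~\eqref{top}, the part of $\Sigma_0$ over the band where $|p_\theta|<1-\delta$ consists of two smooth graphs $p_y=h_0^\pm(\theta,y,p_\theta)$. The sign is that of the derivative of $y$ along characteristics. By~\eqref{side}, we have $h_0^+>h_0^-$ and $h_0^\pm=O(\sqrt\delta)$ where $|p_\theta|\geq1-3\delta$.

Over the same region, $\partial D$ consists of two continuous graphs. Let $h_*^+>h_*^-$ be smooth functions within $\delta$ of them. By~\eqref{horizontal}, $h_*^\pm=O(\sqrt\delta)$ where $|p_\theta|\geq1-3\delta$. Where $|y|\geq L+2w$ the fibres of $\Sigma_0$ are convex and close to $\partial D_z$, so there $h_0^+>h_0^-$ and $|h_0^\pm-h_*^\pm|\leq2\delta$.

Take a cutoff $\chi(y,p_\theta)\in[0,1]$, with compact support in $\{|y|<L',\,|p_\theta|<1-\delta\}$, equal to $1$ on $\{|y|\leq L+2w,\,|p_\theta|\leq1-3\delta\}$. Replace $h_0^\pm$ by $h_0^\pm+H^\pm$, where
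\[
H^\pm=\chi\,(h_*^\pm-h_0^\pm),\qquad|H^\pm|\leq C,
\]
and call the result $\Sigma_1$. The two new graphs are disjoint. The rest of each fibre over the band consists of two arcs near $\pm p_0$, which are embedded by~\eqref{side}. So $\Sigma_1$ is embedded, its fibres are Jordan curves around the origin, and
\[
|F^*-1|\leq C\sqrt\delta\qquad\text{on }\Sigma_1.
\]
In particular $\Sigma_1\simeq\R P^3$, and it separates the zero section from infinity.

\medskip\noindent\emph{Step 5: Closing the characteristics again.}
Translate the upward crossing box by covectors $e\,dy$, $e\in\R$. The form $d\lambda$ pulls back to $d\eta\wedge dx+de\wedge dy$, and $\Sigma_1$ is given by $e=H^+(x,\eta,y)$. By Step 3, $H^+$ has compact support in the box, contained in $\{|\eta|\leq1-a\}$. So crossing this box changes the label of a characteristic by the Hamiltonian diffeomorphism $\psi$ of $\mathcal A$ generated by $H^+$ over the time interval $[-L',L']$.

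Now multiply the covectors of the next correction box by $1+e$, $|e|<1$. This parametrises an open cone that meets $\Sigma_1$ only at $e=0$. Setting $\hat\eta=(1+e)\eta$, we get from~\eqref{form}
\[
d\lambda=d\hat\eta\wedge dx+de\wedge dG.
\]
Replace $\{e=0\}$ by the graph
\[
e=-\frac{2L'}{\ell}\,H^+\Big(x,\hat\eta,\,L'-\frac{2L'}\ell(G-\ell)\Big).
\]
The right side is $O(L'/\ell)=o(1)$ and vanishes for $|\hat\eta|>1-a$. So this is a compactly supported deformation inside the cone, and it changes $F^*$ by $o(1)$. The new Hamiltonian is the time reversal of $H^+$, and generates $\psi^{-1}$.

Treat the downward crossing in the same way, and call the result $\Sigma$. Every characteristic leaves a correction box with the label it had on entering the preceding crossing box. Hence the characteristics of $\Sigma$, like those of $\Sigma_0$, are closed with trivial holonomy. Since $\Sigma$ is isotopic to $\Sigma_1$ within $\{|F^*-1|\leq C\sqrt\delta\}$, it suffices to take $C\sqrt\delta<\epsilon$.
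\end{proof}

It remains to prove Proposition~\ref{prop}. Let $\Delta$ be the closure of either component of $S^2\setminus E$. Any two points of $\Delta$ are joined by a shortest path in $\Delta$, since excursions can be replaced by arcs of $E$. The next lemma, and the first half of the proof of Lemma~\ref{antipodal}, adapt Ivanov's proof of Pu's inequality~\cite{I}.

\begin{lemma}\label{unimodal}
For $z,z'\in\Delta$ the function $x\mapsto f_x(z')-f_x(z)$ is unimodal.
\end{lemma}

\begin{proof}
The function $d(\cdot,z')-d(\cdot,z)$ does not increase along shortest paths towards $z'$, and does not decrease along shortest paths towards $z$. Suppose $x_1,\dots,x_4$ violate unimodality. Then shortest paths in $\Delta$ from $\gamma(x_1),\gamma(x_3)$ to $z'$ are disjoint from those from $\gamma(x_2),\gamma(x_4)$ to $z$. This is impossible in a disk.
\end{proof}

\begin{lemma}\label{antipodal}
$f_x+f_{x+1}=1$ for every $x$.
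\end{lemma}

\begin{proof}
For almost every $z\in\Delta$ the covectors $\xi(x)=d_zf_x$ exist for all dyadic $x$. They lie on $\partial D_z$, since $f_x$ is $1$-Lipschitz and grows at unit rate along a path ending at $z$. By Lemma~\ref{unimodal} every linear function of $\xi$ is unimodal. As $D_z$ is strictly convex, every arc of $\partial D_z$ is cut off by a line, so its preimage under $\xi$ is a cyclic interval. Thus $\xi$ is weakly monotone and goes at most once around $\partial D_z$.

Let $h=2^{-N}$, $x_j=jh$ and $\xi_j=\xi(x_j)$. The $\xi_j$ are the consecutive vertices of a convex polygon $P_N(z)\subset D_z$, of signed area $\frac12\sum\xi_j\wedge\xi_{j+1}$. Stokes' formula holds for Lipschitz functions on $\Delta$, by smooth approximation, since $E$ is a rectifiable Jordan curve. The map $(f_{x_j},f_{x_{j+1}})$ takes $E$ onto the boundary of a rectangle of area $2h(1-h)$, with an orientation independent of $j$ and $N$. There are $2/h$ indices, so for a suitable orientation of $\Delta$
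\[
\int_\Delta\frac12\sum_j\xi_j\wedge\xi_{j+1}=2(1-h).
\]
Hence the part of $D$ over $\Delta$ has volume at least $2$. This holds for both disks, so by hypothesis both volumes equal $2$. It follows that, for almost every $z$, the increasing polygons $P_N(z)$ are eventually positively oriented and exhaust the area of $D_z$. Their vertices are then dense in $\partial D_z$, by strict convexity. So $\xi$ extends to a continuous monotone map $\R/2\Z\to\partial D_z$ of degree one.

Since $D_z=-D_z$, the map $\tilde\xi(x)=-\xi(x+1)$ has the same properties. At dyadic $x$, the difference $\xi-\tilde\xi$ is the differential of $f_x+f_{x+1}-1$, which vanishes on $E$. By Stokes' formula
\[
\int_\Delta\sum_j(\xi_j-\tilde\xi_j)\wedge(\xi_{j+1}-\xi_j)=0.
\]
The integrands are uniformly bounded, and converge almost everywhere to the Stieltjes integral $\oint(\xi-\tilde\xi)\wedge d\xi$. The measure $(\xi-\tilde\xi)\wedge d\xi$ is non-negative because $\tilde\xi\in D_z$. So it vanishes for almost every $z$.

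For such $z$, strict convexity and continuity give $\tilde\xi=\xi$ on the support of $d\xi$. On each complementary interval $\xi$ is constant, and $\tilde\xi$ takes the same value at both ends. It cannot make a full turn there, because it has degree one and already maps the support of $d\xi$ onto $\partial D_z$. Hence $\tilde\xi=\xi$.

Thus, for dyadic $x$, the Lipschitz function $f_x+f_{x+1}$ has zero differential almost everywhere on $S^2$. It equals $1$ on $E$, hence everywhere. Continuity in $x$ finishes the proof.
\end{proof}

\begin{lemma}\label{regularity}
The differential $\xi(x,z)=d_zf_x$ exists and is continuous on $\{z\neq\pm\gamma(x)\}$. When $\rho=f_x(z)>0$ is small, \eqref{chord} holds and, for each $z$ and almost every such $x$,
\begin{equation}\label{first}
-\partial_xf_x(z)=\xi(x,z)(\dot\gamma(x))+O(\rho).
\end{equation}
\end{lemma}

\begin{proof}
Let $0<r\leq\min\{f_x(z),f_{x+1}(z)\}$ be small. Apply Lemma~\ref{variation} to the final segments of length $r$ of shortest paths from $\gamma(x)$ and $\gamma(x+1)$ to $z$. By Lemma~\ref{antipodal} we get covectors $q_r,q'_r$ such that, for $|h|\leq r$,
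\[
-q_r'(h)-C(|h|^2/r+r|h|)\leq f_x(z+h)-f_x(z)\leq q_r(h)+C(|h|^2/r+r|h|).
\]
Letting $h\to0$ gives $|q_r+q'_{r'}|\leq C(r+r')$. So $q_r$ and $-q'_r$ converge as $r\to0$ to a common limit $\xi$, and
\[
|f_x(z+h)-f_x(z)-\xi(h)|\leq C(|h|^2/r+r|h|).
\]
Hence $\xi$ is the differential. It is a locally uniform limit of continuous difference quotients, so it is continuous.

For small $\rho$, apply Lemma~\ref{variation} to $z_1=\gamma(x)$ and $z_2=z$. Varying each endpoint in both directions shows that $\xi=q+O(\rho)$, and that $-\partial_xf_x(z)=q(\dot\gamma(x))+O(\rho)$ wherever these derivatives exist. This is~\eqref{first}. Finally take $h_1=0$ and $h_2=\sqrt\rho\,(z_2-z_1)$. Freezing the norm at $z$ gives $d(z_1,z_2+h_2)=\rho+\rho^{3/2}+O(\rho^2)$. Therefore $q(z_2-z_1)\geq\rho-C\rho^{3/2}$, which implies~\eqref{chord}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop}]
Only $S$ remains to be constructed. Choose $\rho_0$ so that Lemma~\ref{regularity} applies for $\rho\leq2\rho_0$. For $z\notin E$, the curve $\xi(\cdot,z)$ is continuous and satisfies $\xi(x+1,z)=-\xi(x,z)$, so it covers $\partial D_z$. Its non-zero linear functions are thus non-constant, and they are unimodal by Lemma~\ref{unimodal}.

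Consider $k_\tau*f$, with convolution in the variable $x$. It satisfies (S2) by Sturm's theorem. It satisfies (S3) because $k_\tau>0$, while $\partial_xf$ has mean zero and $|\partial_xf|\leq1$. For small $\tau$ it satisfies (S1) with $\nu/2$ in place of $\nu$, since $\xi$ is uniformly continuous on $\R/2\Z\times Z$. For the same reason, averaging~\eqref{first} gives (S4).

All $x$-derivatives of $k_\tau*f$ are $C^1$ in $z$ away from $E$, jointly continuously in $(x,z)$. A sufficiently fine mollification in $z$ therefore preserves (S1)--(S4), and gives $S$.
\end{proof}

\end{document}
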